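\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X_\star}
\newcommand{\cball}[2]{\overline{\mathrm B}(#1;#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Elba}{\textup{\textsc{Elba}}}
\newcommand{\Probe}{\textup{\textsc{Probe}}}
\newcommand{\Chain}{\textup{\textsc{Chain}}}
\DeclareMathOperator{\dist}{dist}
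\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title[Elba: a superlinearly convergent black-box method]{A lifted bundle
algorithm for black-box nonsmooth optimization: superlinear convergence in the
number of oracle calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present \Elba, a deterministic method for minimizing a locally Lipschitz
function that is accessible only through its values and one arbitrary
subgradient per point. It converges superlinearly when every oracle call is
counted, null steps included. The main tool is the Euler envelope, the value
function of a bundle model based on an anisotropic form of Euler's identity for
homogeneous functions. The method needs no constants of the problem, minimizes
every convex function that has a minimizer, and is $R$-superlinear on convex
partly smooth functions with a nondegenerate minimizer and quadratic growth.
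Under H\"older-type regularity, which holds for generic semialgebraic functions,
it needs $O(n^2\log\log(1/\varepsilon))$ calls. Owing to an error bound, this
estimate also holds locally at nonisolated minima of nonconvex functions.
Lower bounds show that the dependence on $\varepsilon$ cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

We study the problem
\begin{equation}\label{eq:P}
  \operatorname*{minimize}_{x\in\R^n}\ f(x),
\end{equation}
where $f$ is locally Lipschitz and is known only through a \emph{black box}.
When queried at $x$, the black box returns $f(x)$ and one subgradient
$g(x)\in\partial f(x)$, over whose choice the user has no control (the
assumptions are collected in \S\ref{sec:setting}). This is the standard model
in Lagrangian relaxation, decomposition methods and eigenvalue optimization,
where the cost of a method is the number of queries it makes.

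Let $e_N$ be the least objective gap attained in the first $N$ queries. A
long-standing question in nonsmooth optimization is whether a black-box method
can converge superlinearly, that is, with
\begin{equation}\label{eq:superlinear}
  e_N^{1/N}\to0\qquad\text{as }N\to\infty.
\end{equation}
The question goes back to the 1970s; its history is told in \cite{MS12}. It has
a positive answer for univariate convex functions under mild conditions
\cite{LM82}. In several variables the accepted setting is that of
$\mathcal{VU}$-theory and partial smoothness \cite{LOS00,Lewis02}: the function
is smooth with quadratic growth along an unknown manifold, and grows sharply
away from it. To the best of our knowledge, all superlinear rates available in
this setting either use a richer oracle or count only a subsequence of
``serious'' steps. In this paper we prove \eqref{eq:superlinear} in this
setting, with the plain black box and with every query counted.

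\subsection{Related work}
Newton-type schemes on the Moreau envelope \cite{FQ96} and the
$\mathcal{VU}$-algorithm of Mifflin and Sagastiz\'abal \cite{MS05} have
superlinearly convergent outer iterations. Each of these requires a proximal
point to increasing accuracy, and the number of null steps spent on it is not
bounded. When all queries are counted, cutting-plane methods give
$O(n\log(1/\varepsilon))$ for convex functions \cite{NY83}. For nonconvex
functions with a regular active manifold, Davis and Jiang \cite{DJ25} obtained a
local bound $O(\log^3(1/\varepsilon))$ that does not depend on the dimension,
and survey descent \cite{HL23} is locally linear on nondegenerate maxima of
smooth functions. BFGS applied directly to nonsmooth functions is typically
observed to converge linearly \cite{LO13}, and it can fail \cite{Xie26}.

Faster rates are known under other premises. The method of Charisopoulos and
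Davis \cite{CD24} is superlinear with a subgradient oracle, but it needs the
optimal value and sharp growth, which excludes any smooth curved direction. The
bundle Newton method of Lewis and Wylie \cite{LW19} and the higher-order
cutting-plane models of Gebken and Ulbrich \cite{GU26} use second or higher
derivatives, and their overall rates concern finite maxima. The methods of
\cite{Oustry00,BIM23} need access to the structure of $f$.

Our use of a nominal method and our treatment of nonisolated minima follow
the work of Ahookhosh, Themelis and Patrinos
\cite{ATP21} on composite problems. They replace the cost by an
\emph{envelope}, the value function of a model, and rely on a nominal step for
global convergence so that fast steps can be tried at no risk. They judge the
fast steps by value, and pass from values to the distance from a sublevel set by
an error bound, so that minima need not be isolated. Their envelope requires a
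proximal mapping, which a black box does not provide. Ours, also the value
function of a model, extends the cutting-plane model of Kelley \cite{Kelley60}.
Fitting Euler's identity to oracle data is an idea of Jacobson and Oksman
\cite{JO72}, who used a scalar degree of homogeneity for smooth functions; the
linear systems of \cite{CD24} correspond to degree one. Querying the most
optimistic model consistent with the data is a standard device in sequential
learning \cite{RVR13}, and the volume argument is in the tradition of
\cite{NY83}.

\subsection{Contribution}
We propose the \emph{Euler Lifted Bundle Algorithm} (\Elba). It never
identifies the active manifold or its dimension, and it does not need the
optimal value. The results are the following.
\begin{enumerate}[label=\arabic*.,wide]
\item \emph{Euler relations.}
  Near a minimizer $x_\star$ lying on a regular active manifold, every oracle
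  answer satisfies $f(x)-f_\star\approx\ip{g(x)}{G(x-x_\star)}$ with small
  \emph{relative} error, for one matrix $G$ (Theorem~\ref{thm:euler}). This
  covers convex partly smooth functions and generic semialgebraic functions.
  Polynomial relations of the same kind hold without strict complementarity
  (Proposition~\ref{prop:degenerate}).
\item \emph{The Euler envelope.}
  The relation is linear in $(G,Gx_\star,f_\star)$, so each query confines these
  unknowns to a slab. If the query minimizes the associated envelope, which
  takes one semidefinite program, the slab is thin relative to the remaining
  uncertainty (Theorem~\ref{thm:probe}).
\item \emph{Superlinear convergence in oracle calls.}
  \Elba\ satisfies \eqref{eq:superlinear} from any starting point on convex
  $\C^2$-partly smooth functions with a nondegenerate minimizer and quadratic
  growth (Corollary~\ref{cor:convex}). Under H\"older regularity
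  $O(n^2\log\log(1/\varepsilon))$ calls suffice, also at nonisolated local
  minima of nonconvex functions (Theorems~\ref{thm:chain} and~\ref{thm:elba}).
  Both rates are optimal in their dependence on the accuracy
  (Theorem~\ref{thm:lower}).
\end{enumerate}

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes the setting and recalls two geometric facts.
Euler relations are established in Section~\ref{sec:euler}, and the envelope is
studied in Section~\ref{sec:envelope}. Section~\ref{sec:elba} contains the
algorithm, its rates and the lower bounds. Limitations are discussed in
Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $\cball xr$ for the closed ball,
and $\partial f$ for the Clarke subdifferential, which is the usual one when
$f$ is convex. The orthogonal projector onto a subspace $T$ is $\Pi_T$. For a
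manifold $M$, the tangent and normal spaces at $y$ are $T_yM$ and $N_yM$, and
$\nabla_Mf(y)\in T_yM$ is the gradient of $f|_M$. A \emph{modulus} is a
nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with
$\omega(t)\to0$ as $t\searrow0$. It is \emph{$\beta$-H\"older}, for
$\beta\in(0,1]$, if $\omega(t)=O(t^\beta)$ as $t\searrow0$. Standard facts on
semialgebraic sets can be found in \cite{BCR98}.

\subsection{Problem setting}\label{sec:setting}

\begin{ass}[requirements for problem \eqref{eq:P}]\label{ass:basic}
\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $f\colon\R^n\to\R$ is locally Lipschitz, and the oracle returns $f(x)$
  and some $g(x)\in\partial f(x)$;
\item $\bar x$ is a local minimizer of $f$; we set $f_\star=f(\bar x)$ and
  $\X=\{x\mid f(x)\le f_\star\}$;
\item\label{ass:EB} there is $\gamma>0$ such that
  $f(x)-f_\star\ge\gamma\dist(x,\X)^2$ for all $x$ near $\bar x$.
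\end{enumerate}
\end{ass}

Points of $\X$ near $\bar x$ are local minimizers with value $f_\star$. We call
$\bar x$ \emph{isolated} if it is an isolated point of $\X$, in which case
\ref{ass:EB} is the usual quadratic growth. In general \ref{ass:EB} is the
error bound implied by a Kurdyka--{\L}ojasiewicz inequality with exponent $1/2$
\cite{AC17,ATP21}. For a method that queries $\xi_1,\xi_2,\dots$ we let
\[
  e_N=\max\Bigl\{0,\ \min_{i\le N}f(\xi_i)-f_\star\Bigr\}.
\]

\subsection{Two geometric facts}

\begin{lem}[volume of a central slab]\label{lem:slab}
Let $Q=-Q$ be a convex body in a space of dimension $D\ge1$, and let $\ell$ be
a linear form that takes a value $w>0$ on $Q$. Then
$\vol\{\xi\in Q\mid|\ell(\xi)|\le s\}\le D\frac sw\vol Q$ for all $s>0$.
\end{lem}
\begin{proof}
Normalize $\ell$ to have unit norm, and let $A$ be the $(D-1)$-volume of
$Q\cap\ker\ell$. By Brunn's theorem and symmetry this is the largest of the
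parallel sections, so the slab has volume at most $2sA$. The body $Q$ contains
two opposite cones of height $w$ over this section, so $\vol Q\ge2wA/D$.
\end{proof}

\begin{fact}[stratification of semialgebraic functions]\label{fact:strat}
Let $f\colon\R^n\to\R$ be locally Lipschitz and semialgebraic. There is a finite
partition of $\R^n$ into semialgebraic $\C^3$ manifolds, on each of which $f$ is
$\C^3$, with the following property. For each piece $M$ and each compact
$K\subseteq M$, uniformly in $y\in K$ and $g\in\partial f(x)$ as $x-y\to0$,
\begin{equation}\label{eq:strat}
  \begin{aligned}
  \|\Pi_{T_yM}g-\nabla_Mf(y)\|&=O(\|x-y\|),\\
  f(x)-f(y)-\ip g{x-y}&=o(\|x-y\|).
  \end{aligned}
\end{equation}
\end{fact}

Indeed, the graph of $f$ has a $\C^3$ stratification that satisfies Verdier's
condition (w), and hence Whitney's condition (b) \cite{Loi98}. The vector
$(g,-1)$ is normal to the stratum through $(x,f(x))$ \cite{BDLS07}. The two
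estimates are conditions (w) and (b) tested against this vector; see also
\cite{DDJ26}.

\section{Euler relations}\label{sec:euler}

If $f-f_\star$ is positively homogeneous of degree $k$ around $x_\star$, then
$f(x)-f_\star=\frac1k\ip{g(x)}{x-x_\star}$. A typical nonsmooth function has
degree two along a manifold and degree one across it, which suggests replacing
$1/k$ by a matrix. For example, $f(u,v)=|v-u^2|+2u^2$ satisfies
$f=\ip g{(u/2,v)}$ for every subgradient $g$ at every point, although its kink
is curved. We allow for a small error and for more general polynomials. Let
\[
  \mathcal P_1=\bigl\{(h,g)\mapsto\ip g{Gh}\ \big|\
  G=G^\top,\ \tfrac12\mathrm I\preceq G\preceq\mathrm I\bigr\}.
\]
For $p\ge2$ let $\mathcal P_p$ be the space of polynomials $P(h,g)$ on
$\R^n\times\R^n$ of degree at most $p$ with $P(0,\cdot)=0$. The sum of the
absolute values of the coefficients of $P$ is denoted by $\|P\|$.

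\begin{defin}[Euler relation]\label{def:euler}
We say that $f$ satisfies an \emph{Euler relation of type $p$} at $\bar x$, with
modulus $\omega$, if there are a neighborhood $\mathcal U$ of $\bar x$ and a
bounded subset of $\mathcal P_p$ that contains, for each
$x_\star\in\X\cap\mathcal U$, a polynomial $P$ such that for all
$x\in\mathcal U$
\begin{equation}\label{eq:euler}
  \bigl|f(x)-f_\star-P(x-x_\star,g(x))\bigr|
  \le\omega(\|x-x_\star\|)\bigl(f(x)-f_\star+\|x-x_\star\|^2\bigr).
\end{equation}
The relation is \emph{$\beta$-H\"older} if $\omega$ is.
\end{defin}

\subsection{Active manifolds}
The next definition is modeled on the regularity conditions of
\cite{DDJ26,DJ25}.

\begin{defin}[regular active manifold]\label{def:manifold}
Let $M\ni\bar x$ be a $\C^2$ manifold on which $f$ is $\C^2$. For $x$ near
$\bar x$ let $y$ be the nearest point of $M$ and $d=\|x-y\|$. We call $M$ a
\emph{regular active manifold} if there are $\alpha>0$ and a modulus $\omega$
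such that, for all $x$ near $\bar x$ and all $g\in\partial f(x)$,
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} $f(x)-f(y)\ge\alpha d$;
\item\label{M2} $|f(x)-f(y)-\ip g{x-y}|\le\omega(\dist(x,\X))\,d$;
\item\label{M3} $\|\Pi_{T_yM}g-\nabla_Mf(y)\|\le\omega(\dist(x,\X))\sqrt d$.
\end{enumerate}
It is \emph{$\beta$-H\"older} if $\omega$ is, and $M$ and $f|_M$ are $\C^3$.
\end{defin}

Since $f(y)\ge f_\star$, condition \ref{M1} implies that $\X\subseteq M$ near
$\bar x$. In particular $d\le\dist(x,\X)$.

\begin{thm}[active manifolds yield Euler relations]\label{thm:euler}
If $f$ has a [$\beta$-H\"older] regular active manifold at a local minimizer
$\bar x$, then it satisfies a [$\beta$-H\"older] Euler relation of type $1$ at
$\bar x$.
\end{thm}
\begin{proof}
Fix $x_\star\in\X$ near $\bar x$, and let $T=T_{x_\star}M$ and
$G=\frac12\Pi_T+\Pi_{T^\perp}$. Near $\bar x$ the manifold consists of the
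points $x_\star+u+q(u)$ with $u\in T$, where $q$ is a $\C^2$ map with values in
$T^\perp$. Let $\psi(u)=f(x_\star+u+q(u))-f_\star$. Both $q$ and $\psi$ vanish
at $0$ together with their first derivatives. Their second derivatives have a
bound and a modulus of continuity that do not depend on $x_\star$. Taylor's
formula thus gives a modulus $\omega_0$, independent of $x_\star$ and $O(t)$ in
the $\C^3$ case, such that
\begin{equation}\label{eq:taylor}
  \|q(u)-\tfrac12q'(u)u\|+|\psi(u)-\tfrac12\psi'(u)u|
  \le\omega_0(\|u\|)\|u\|^2.
\end{equation}

Let $x$ be near $\bar x$, $g\in\partial f(x)$ and $\rho=\|x-x_\star\|$. Write
$y=x_\star+u+q(u)$, so that $d\le\rho$ and $\|u\|\le2\rho$. The vector
$w=\frac12(u+q'(u)u)$ belongs to $T_yM$, has norm $O(\rho)$, and satisfies
$\ip{\nabla_Mf(y)}w=\frac12\psi'(u)u$. We have
\[
  G(x-x_\star)=w+(x-y)+\bigl[q(u)-\tfrac12q'(u)u\bigr]-\tfrac12\Pi_T(x-y).
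\]
Since $x-y$ is orthogonal to $t+q'(u)t$ for all $t\in T$, the last term has norm
at most $\|q'(u)\|d=O(\rho d)$. By \ref{M3}, \eqref{eq:taylor} and \ref{M2},
\begin{align*}
  \ip gw&=f(y)-f_\star+O\bigl(\omega_0(2\rho)\rho^2+\omega(\rho)\rho\sqrt d\bigr),\\
  \ip g{x-y}&=f(x)-f(y)+O\bigl(\omega(\rho)d\bigr).
\end{align*}
Subgradients are bounded near $\bar x$, and $\rho\sqrt d\le\rho^2+d$. Therefore
\[
  \ip g{G(x-x_\star)}=f(x)-f_\star
  +O\Bigl(\bigl(\omega_0(2\rho)+\omega(\rho)+\rho\bigr)(d+\rho^2)\Bigr).
\]
Finally, $\alpha d\le f(x)-f(y)\le f(x)-f_\star$ by \ref{M1}, which gives
\eqref{eq:euler}.
\end{proof}

\begin{ex}[composite functions with nonisolated minima]\label{ex:composite}
Let $f(x)=\max_{\lambda\in\Lambda}\ip\lambda{F(x)}$, with $\Lambda$ compact and
convex and $F\in\C^3$. Let $M$ be a $\C^3$ manifold that satisfies \ref{M1} and
on which $\ip\lambda F$ does not depend on $\lambda\in\Lambda$. Every
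$g\in\partial f(x)$ equals $F'(x)^\top\lambda$ for a $\lambda$ with
$f(x)=\ip\lambda{F(x)}$, and $f=\ip\lambda F$ on $M$. The left-hand sides of
\ref{M2} and \ref{M3} are thus $O(d^2)$ and $O(d)$, and $M$ is a
$\frac12$-H\"older regular active manifold. For instance,
$f(x)=|x_1^2+x_2^2-1|+x_3^2$ is of this form, with $M$ a cylinder and $\X$ a
circle.
\end{ex}

\subsection{Convex and semialgebraic functions}
A finite convex function is \emph{$\C^2$-partly smooth} at $\bar x$ relative to
a $\C^2$ manifold $M\ni\bar x$ if $f|_M$ is $\C^2$, the affine hull of
$\partial f(\bar x)$ is a translate of $N_{\bar x}M$, and the restriction of
$\partial f$ to $M$ is continuous at $\bar x$ \cite{Lewis02}. Nothing is
assumed about the behavior of $f$ off the manifold.

\begin{prop}[convex partly smooth functions]\label{prop:convex}
Let $f$ be convex and $\C^2$-partly smooth at its unique minimizer $\bar x$
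relative to $M$, with $0$ in the relative interior of $\partial f(\bar x)$. Then
$M$ is a regular active manifold.
\end{prop}
\begin{proof}
All $o(\cdot)$ terms refer to $x\to\bar x$ and are uniform in
$g\in\partial f(x)$. Note that $\partial f(y)\to\partial f(\bar x)$ in the
Hausdorff distance.

\ref{M1} The set $\partial f(\bar x)$ contains the ball of $N_{\bar x}M$ of some
radius $2\alpha$. If $d>0$, the unit vector $(x-y)/d\in N_yM$ is within $o(1)$
of $N_{\bar x}M$. Hence some $g'\in\partial f(y)$ has
$\ip{g'}{x-y}\ge\alpha d$, and the subgradient inequality gives the claim.

\ref{M2} By outer semicontinuity $g$ is within $o(1)$ of $\partial f(\bar x)$,
and hence of some $g'\in\partial f(y)$. The linearization error
$e=f(y)-f(x)-\ip g{y-x}$ then satisfies
\[
  0\le e\le\ip{g-g'}{x-y}=o(1)\,d.
\]

\ref{M3} Fix a chart $\iota$ of $M$ around $\bar x$. The function
$\chi(u)=f(\iota(u))-f(x)-\ip g{\iota(u)-x}$ is nonnegative, and its Hessian is
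bounded by a constant $C$ independent of $x$ and $g$. It equals $e$ at
$u_y=\iota^{-1}(y)$. If $e=0$, then $\nabla\chi(u_y)=0$. Otherwise a step of
length $\sqrt e$ against the gradient gives
$0\le e-\sqrt e\,\|\nabla\chi(u_y)\|+Ce/2$. In both cases
\[
  \|\iota'(u_y)^\top(\nabla_Mf(y)-g)\|=\|\nabla\chi(u_y)\|
  \le(1+C/2)\sqrt e=o(1)\sqrt d.\qedhere
\]
\end{proof}

Generic semialgebraic functions are known to have well-behaved active manifolds
\cite{DIL16,DDJ26}. We include a proof of the quantitative form that we need.

\begin{prop}[generic semialgebraic functions]\label{prop:generic}
Let $f_0\colon\R^n\to\R$ be locally Lipschitz and semialgebraic. For all $v$
outside a semialgebraic set of dimension less than $n$, every local minimizer
$\bar x$ of $f=f_0-\ip v\cdot$ is isolated, satisfies \ref{ass:EB}, and lies on
a $\beta$-H\"older regular active manifold for some $\beta>0$.
\end{prop}
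\begin{proof}
Take the partition of Fact~\ref{fact:strat} for $f_0$. It is also valid for $f$.
For each piece $M$ consider
\begin{align*}
  \mathcal L&=\{(x,v)\mid x\in M,\ \Pi_{T_xM}v=\nabla_Mf_0(x)\},\\
  Z&=\{(x,v)\in\mathcal L\mid f_0'(x;h)\ge\ip vh\ \text{for all }h\}.
\end{align*}
The directional derivatives exist because $f_0$ is semialgebraic and locally
Lipschitz. Both sets are semialgebraic, and $\mathcal L$ is a $\C^2$ manifold of
dimension $n$. Discard the critical values of the map
$\mathcal L\ni(x,v)\mapsto v$, and the images of those points of $Z$ that are
not interior to $Z$ relative to $\mathcal L$. The discarded set has dimension
less than $n$. Let $v$ lie outside it for all pieces, and let $\bar x\in M$ be
a local minimizer of $f$. Then $(\bar x,v)\in Z$.

In a chart $\iota$ of $M$, the tangent space of $\mathcal L$ at $(\bar x,v)$ is
given by $\nabla^2(f\circ\iota)\dot u=(\iota')^\top\dot v$. As $v$ is a regular
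value, this Hessian is invertible, and therefore positive definite. Thus $f|_M$
grows quadratically around $\bar x$.

Let $K$ be the intersection of $M$ with a small closed ball around $\bar x$. The
supremum of $|f(x)-f(y)-\ip g{x-y}|/\|x-y\|$ over $y\in K$, $0<\|x-y\|\le t$ and
$g\in\partial f(x)$ is a semialgebraic function of $t$ that tends to $0$ by
\eqref{eq:strat}. It is therefore at most $Ct^\beta$ for small $t$, with some
$\beta\in(0,\frac12]$. Together with the first estimate in \eqref{eq:strat},
this bounds the left-hand sides of \ref{M2} and \ref{M3} by $Cd^{1+\beta}$ and
$O(d)$.

Since $(\bar x,v)$ is interior to $Z$, there is $\alpha>0$ such that
$(y,\,v+\nabla_Mf(y)+2\alpha h)\in Z$ for all $y\in M$ near $\bar x$ and all
unit vectors $h\in N_yM$. Hence $f'(y;h)\ge2\alpha$. Let
$\psi(t)=f(y+th)-f(y)$. For almost every $t$ we have $\psi'(t)=\ip gh$ for some
$g\in\partial f(y+th)$, so that $|\psi(t)-t\psi'(t)|\le Ct^{1+\beta}$. This
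means $|(\psi(t)/t)'|\le Ct^{\beta-1}$. Integrating gives
$\psi(t)/t\ge2\alpha-Ct^\beta/\beta\ge\alpha$ for small $t$, uniformly in $y$
and $h$, which is \ref{M1}.

Condition \ref{M1} and the quadratic growth on $M$ give
$f(x)-f_\star\ge\gamma\|x-\bar x\|^2$ near $\bar x$. Since $d\le\|x-\bar x\|$,
conditions \ref{M2} and \ref{M3} hold with a $\beta$-H\"older modulus.
\end{proof}

\subsection{Degenerate minima}
Condition \ref{M1} is a form of strict complementarity. It can be dropped for
two standard classes, at the price of a higher type. The first is Shapiro's
class of decomposable functions \cite{Shapiro03}, which contains maximum
eigenvalue functions.

\begin{prop}[Euler relations without strict complementarity]\label{prop:degenerate}
Let $\bar x$ be an isolated local minimizer of $f$.
\begin{enumerate}
\item Suppose that $f(x)=f_\star+\max_{\lambda\in\Lambda}\ip\lambda{F(x)}$ near
  $\bar x$, where $\Lambda$ is compact and convex, $F\in\C^2$, $F(\bar x)=0$,
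  and $F'(\bar x)^\top$ is injective on the affine hull of $\Lambda$. Then $f$
  satisfies an Euler relation of type $3$.
\item Suppose that $f=\max\{f_1,\dots,f_m\}$ with $f_i\in\C^2$, and that the
  oracle returns the gradient of some active $f_i$, without its index. Then $f$
  satisfies an Euler relation of type $2m$.
\end{enumerate}
If the data are $\C^3$, the relations are $1$-H\"older.
\end{prop}
\begin{proof}
Let $h=x-\bar x$ and $g=g(x)$. All terms $o(\|h\|^2)$ below are $O(\|h\|^3)$ for
$\C^3$ data.

(i) We have $g=F'(x)^\top\lambda$ for some $\lambda\in\Lambda$ with
$\ip\lambda{F(x)}=f(x)-f_\star$. Expanding $0=F(\bar x)$ around $x$ gives
\[
  f(x)-f_\star=\ip gh-\tfrac12\ip\lambda{F''(\bar x)[h,h]}+o(\|h\|^2).
\]
By injectivity there is an affine map $A$ with
$A(F'(\bar x)^\top\lambda)=\lambda$ for all $\lambda\in\Lambda$. Then
$A(g)=\lambda+O(\|h\|)$, and
$P(h,g)=\ip gh-\frac12\ip{A(g)}{F''(\bar x)[h,h]}$ satisfies \eqref{eq:euler}.

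(ii) For $x$ near $\bar x$ we have $g=\nabla f_i(x)$ for an index $i$ that is
active at both $x$ and $\bar x$. The trapezoidal rule gives
\[
  f(x)-f_\star=\tfrac12\ip{g+\nabla f_i(\bar x)}h+o(\|h\|^2).
\]
Let $a_1,\dots,a_s$ be the distinct vectors among the $\nabla f_i(\bar x)$, and
let $\ell$ be a linear form that separates them. By Hermite interpolation there
are univariate polynomials $\pi_j$ of degree at most $2s-1$ with
$\pi_j(\ell(a_k))=\delta_{jk}$ and $\pi_j'(\ell(a_k))=0$. The map
$H(g)=\sum_j\pi_j(\ell(g))a_j$ satisfies $H(g)=a_k+O(\|g-a_k\|^2)$ near $a_k$.
Hence $H(g(x))=\nabla f_i(\bar x)+O(\|h\|^2)$, and
$P(h,g)=\frac12\ip{g+H(g)}h$ satisfies \eqref{eq:euler}.
\end{proof}

\section{The Euler envelope}\label{sec:envelope}

Fix a type $p$, a center $z$ at which $f$ has been evaluated, and a radius
$r>0$. A \emph{model} is a triple $\theta=(P,y,c)$, to be read as a guess of the
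polynomial, the minimizer and the optimal value in \eqref{eq:euler}. We let
$\Theta_p(z,r)$ be the compact set of models with $P\in\mathcal P_p$,
$f(z)-1\le c\le f(z)$, and
\[
  \begin{cases}
    \|G(y-z)\|\le r&\text{if $p=1$ and $P(h,g)=\ip g{Gh}$},\\
    \|y-z\|\le r\ \text{ and }\ \|P\|\le1/r&\text{if }p\ge2.
  \end{cases}
\]
In both cases $\|y-z\|\le2r$, and every $y\in\cball zr$ is admissible. A model
predicts the value of $f$ from a point and a subgradient through
\[
  \phi_\theta(x,g)=c+P(x-y,g).
\]
At $x=y$ the prediction equals $c$, whatever the subgradient. The functions
$\phi_\theta$ lie in a linear space of dimension at most
\[
  D=\tfrac12(n+1)(n+2)\ \ \text{if }p=1,
  \qquad D=\tbinom{2n+p}{p}\ \ \text{if }p\ge2.
\]

Algorithm~\ref{alg:probe} maintains the set $\Theta^k$ of models that agree with
the answers received so far. The \emph{Euler envelope} is the value function
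\[
  \mathcal E_k(y)=\inf\{c\mid(P,y,c)\in\Theta^k\text{ for some }P\},
\]
and each query is one of its minimizers.

\begin{algorithm}[ht]
\caption{$\Probe(z,r,\eta,\tau)$}\label{alg:probe}
\begin{algorithmic}[1]
\Require center $z$, radius $r>0$, relative tolerance $\eta>0$, target
  $\tau\ge0$
\State $\Theta^0=\Theta_p(z,r)$
\For{$k=0,1,\dots$}
  \State \textbf{if} $\Theta^k=\emptyset$ \textbf{then} report failure and stop
  \State\label{step:min} choose $\theta_k=(P_k,x_k,c_k)\in\Theta^k$ with least
    $c_k$ \Comment{$x_k$ minimizes $\mathcal E_k$}
  \State query $x_k$; set $g_k=g(x_k)$ and $\nu_k=f(x_k)-c_k$
  \State \textbf{if} $\nu_k\le\tau$ \textbf{then return} $x_k$
  \State $\Theta^{k+1}=\{\theta\in\Theta^k\mid
    |\phi_\theta(x_k,g_k)-f(x_k)|\le\eta\nu_k\}$
\EndFor
\end{algorithmic}
\end{algorithm}

For $p=1$, the substitution $b=G(y-z)$ turns step~\ref{step:min} into a
semidefinite program with $D$ variables: minimize $c\in[f(z)-1,f(z)]$ subject to
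\[
  \tfrac12\mathrm I\preceq G\preceq\mathrm I,\qquad\|b\|\le r,\qquad
  \bigl|c+\ip{g_j}{G(x_j-z)-b}-f(x_j)\bigr|\le\eta\nu_j\quad(j<k).
\]
The next query is $z+G^{-1}b$. With $G=\mathrm I$, $\eta=0$ and only the lower
bounds on $c$ retained, this is Kelley's subproblem. For $p\ge2$ the subproblem
is a nonconvex polynomial program. In neither case does it call the oracle.

The following theorem is the core of the analysis. The model $\theta_k$ misses
the new answer by $\nu_k$, whereas the true model misses it by at most
$\eta\nu_k$. Their ratio does not depend on how large $f(x_k)$ is, so the
different scales along and across the manifold play no role.

\begin{thm}[minimization of the Euler envelope]\label{thm:probe}
Let $r\le\frac14$, and let $L\ge1$ bound $\|g(x)\|$ on $\cball z{2r}$. Set
$\kappa=1+8L^p$, and let $0<\eta\le\min\{(4D)^{-2},\kappa^{-1}\}$. Suppose that
some $\theta_\star=(P_\star,x_\star,f_\star)\in\Theta_p(z,r)$ satisfies
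\begin{equation}\label{eq:valid}
  |\phi_{\theta_\star}(x,g(x))-f(x)|\le\eta\max\{f(x)-f_\star,\ \tau\}
  \qquad\forall x\in\cball z{2r}.
\end{equation}
Then the following hold for $\Probe(z,r,\eta,\tau)$:
\begin{enumerate}
\item\label{probe:gap} it does not fail, $\min\mathcal E_k\le f_\star$, and
  $f(x_k)-f_\star\le\nu_k$ for all $k$;
\item\label{probe:rate} if it has not returned after $k\ge1$ queries, then
  $\min_{j<k}\nu_j\le\eta^{k/(2D)-2}$;
\item\label{probe:stop} if $0<\tau<1$, it returns a point $x\in\cball z{2r}$
  with $f(x)-f_\star\le\tau$ after at most $1+2D(2+\log\tau/\log\eta)$ queries.
\end{enumerate}
\end{thm}
\begin{proof}
\ref{probe:gap} We show by induction that $\theta_\star\in\Theta^k$. If this
holds, then $c_k\le f_\star$ and so $f(x_k)-f_\star\le\nu_k$. If the procedure
does not return, then also $\tau<\nu_k$, and \eqref{eq:valid} gives
$\theta_\star\in\Theta^{k+1}$.

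\ref{probe:rate} Let
$Q_0=\conv\{\phi_\theta-\phi_{\theta'}\mid\theta,\theta'\in\Theta^0\}$. This is
a symmetric convex body in its linear span, whose dimension $D'$ satisfies
$1\le D'\le D$. Volumes are taken in this span. For $j<k$ we have
$\nu_j>\tau\ge0$, and we define the symmetric convex bodies
\[
  Q_{j+1}=\{\xi\in Q_j\mid|\xi(x_j,g_j)|\le2\eta\nu_j\}.
\]
Both $\theta_\star$ and $\theta_j$ belong to $\Theta^j$, so
$\xi_j=\phi_{\theta_\star}-\phi_{\theta_j}$ belongs to $Q_j$. Since
$\phi_{\theta_j}(x_j,g_j)=c_j$ and $\theta_\star\in\Theta^{j+1}$,
\[
  \xi_j(x_j,g_j)\ge f(x_j)-\eta\nu_j-c_j=(1-\eta)\nu_j\ge\nu_j/2.
\]
Lemma~\ref{lem:slab}, applied to the linear form $\xi\mapsto\xi(x_j,g_j)$, gives
$\vol Q_{j+1}\le4D\eta\vol Q_j\le\sqrt\eta\vol Q_j$. Therefore
\begin{equation}\label{eq:volume}
  \vol Q_k\le\eta^{k/2}\vol Q_0.
\end{equation}

For a lower bound, let $(P,y,c)\in\Theta^0$, so that $\|x_j-y\|\le4r\le1$. If
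$p=1$, then $|P(x_j-y,g_j)|\le L$. If $p\ge2$, every monomial of $P$ contains a
coordinate of $h$, and so $|P(x_j-y,g_j)|\le\|P\|\,4rL^{p-1}\le4L^{p-1}$. It
follows that $|\xi(x_j,g_j)|\le\kappa\le1/\eta$ for all $\xi\in Q_0$. With
$\nu=\min_{j<k}\nu_j$ and $s=\min\{1,\eta^2\nu\}$ we thus have
$sQ_0\subseteq Q_k$. By \eqref{eq:volume}, $s^D\le s^{D'}\le\eta^{k/2}<1$. Hence
$s=\eta^2\nu$, and $\nu\le\eta^{k/(2D)-2}$.

\ref{probe:stop} If the procedure has not returned after $k\ge1$ queries, then
$\tau<\eta^{k/(2D)-2}$ by \ref{probe:rate}, that is,
$k<2D(2+\log\tau/\log\eta)$. The bound on $f(x)$ follows from \ref{probe:gap}.
\end{proof}

An Euler relation provides the model required in this theorem.

\begin{lem}[the true model]\label{lem:local}
Let Assumption~\ref{ass:basic} hold, and let $f$ satisfy an Euler relation of
type $p$ at $\bar x$ with modulus $\omega$. There is $\delta\in(0,\frac14]$ such
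that \ref{ass:EB} holds on $\cball{\bar x}{3\delta}$ and the following is true.
Suppose that $\|z-\bar x\|\le\delta$ and $\dist(z,\X)\le r\le\delta$, and let
$x_\star$ be a point of $\X$ nearest to $z$. Then some
$\theta_\star=(P_\star,x_\star,f_\star)\in\Theta_p(z,r)$ satisfies, for all
$x\in\cball z{2r}$,
\[
  |\phi_{\theta_\star}(x,g(x))-f(x)|
  \le\omega(3r)\bigl(f(x)-f_\star+\|x-x_\star\|^2\bigr).
\]
\end{lem}
\begin{proof}
Take $\delta$ so small that $\cball{\bar x}{3\delta}\subseteq\mathcal U$, that
\ref{ass:EB} and $f\le f_\star+1$ hold on this ball, and that the polynomials in
Definition~\ref{def:euler} have norm at most $1/\delta$. The ball contains
$x_\star$ and $\cball z{2r}$, and $\|x-x_\star\|\le3r$. The claim now follows
from \eqref{eq:euler}.
\end{proof}

From now on, $L\ge1$ is a bound for the subgradients on
$\cball{\bar x}{3\delta}$, and $\eta_0=\min\{(4D)^{-2},(1+8L^p)^{-1}\}$.

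\section{The \textsc{Elba} algorithm}\label{sec:elba}

We first iterate \Probe\ with shrinking radii, which gives a fast local method.
We then combine it with a nominal method and remove all its parameters.

\subsection{Superlinear convergence to nonisolated local minima}
Given $z_0$, $r_0>0$ and $\sigma>0$, let $\Chain(z_0,r_0,\sigma)$ be the
iteration
\begin{equation}\label{eq:chain}
  z_{i+1}=\Probe\bigl(z_i,\ r_i,\ r_i^{\sigma},\ r_i^{2+3\sigma}\bigr),
  \qquad r_{i+1}=r_i^{1+\sigma}.
\end{equation}
As in \cite{ATP21}, each step is measured by the value it attains, and the error
bound converts this into a distance from $\X$. The minimizer that a step aims at
may change from one step to the next.

\begin{thm}[local superlinear convergence]\label{thm:chain}
Let Assumption~\ref{ass:basic} hold, and let $f$ satisfy a $\beta$-H\"older
Euler relation of type $p$ at $\bar x$, which need not be isolated. For each
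$\sigma\in(0,\beta/4)$ there is $\bar r>0$ such that the following hold whenever
$\|z_0-\bar x\|\le\bar r$ and $\dist(z_0,\X)\le r_0\le\bar r$:
\begin{enumerate}
\item\label{chain:cost} each step of \eqref{eq:chain} succeeds within
  $7D/\sigma$ queries;
\item\label{chain:rate} $\dist(z_i,\X)\le r_i=r_0^{(1+\sigma)^i}$ for all $i$,
  and $f(z_i)-f_\star\le r_i^2$ for all $i\ge1$;
\item\label{chain:limit} the points $z_i$ converge to some $z_\infty\in\X$, with
  $\|z_i-z_\infty\|\le4r_i$;
\item\label{chain:total} for every $\varepsilon\in(0,\mathrm e^{-\mathrm e}]$, a
  point with $f-f_\star\le\varepsilon$ is found within
  $16D\sigma^{-2}\log\log(1/\varepsilon)$ queries.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\delta$ be as in Lemma~\ref{lem:local}. Since $\beta>4\sigma$, we can
choose $\bar r\le\delta/5$ such that, for all $r\in(0,\bar r]$,
\[
  r^\sigma\le\min\{\eta_0,\gamma\}\qquad\text{and}\qquad
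  18\,\omega(3r)\le r^{4\sigma}.
\]
In particular $r_{i+1}\le r_i/2$.

Suppose that the first $i$ steps have succeeded and that
$\dist(z_i,\X)\le r_i$. Step $j$ moves by at most $2r_j$, so
$\|z_i-\bar x\|\le\bar r+4r_0\le\delta$. Write $r=r_i$, $\eta=r^\sigma$ and
$\tau=r^{2+3\sigma}$. On $\cball{z_i}{2r}$ the error in Lemma~\ref{lem:local} is
at most
\[
  \omega(3r)\bigl(f(x)-f_\star\bigr)+9\,\omega(3r)r^2
  \le\tfrac\eta2\bigl(f(x)-f_\star\bigr)+\tfrac\eta2\tau,
\]
which gives \eqref{eq:valid}. By Theorem~\ref{thm:probe}\ref{probe:stop} the
step succeeds within $1+2D(5+2/\sigma)$ queries. This is at most $7D/\sigma$,
because $\sigma<\frac14$ and $D\ge3$. Moreover, by \ref{ass:EB},
\[
  \gamma\dist(z_{i+1},\X)^2\le f(z_{i+1})-f_\star\le\tau
  =r^\sigma r_{i+1}^2\le\min\{1,\gamma\}\,r_{i+1}^2.
\]
This proves \ref{chain:cost} and \ref{chain:rate} by induction.

Assertion \ref{chain:limit} follows from $\sum_{j\ge i}2r_j\le4r_i$ and the
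closedness of $\X$. Finally, $r_i^2\le\varepsilon$ as soon as
$(1+\sigma)^i\ge\log(1/\varepsilon)$. This takes at most
$1+\frac2\sigma\log\log(1/\varepsilon)$ steps, and \ref{chain:total} follows
from \ref{chain:cost}.
\end{proof}

For $p=1$ the bound is $O(n^2\sigma^{-2}\log\log(1/\varepsilon))$. The
conditioning of the problem affects only the size $\bar r$ of the basin.

\subsection{Global and superlinear convergence}
\Elba\ runs a \emph{nominal method} of the user's choice, which is responsible
for global convergence. At regular intervals it spends a comparable number of
queries on fast runs with several values of $\eta$ and $\sigma$. A run with
unsuitable parameters does no harm, since only the best point is kept.

\begin{algorithm}[ht]
\caption{\Elba\ (Euler Lifted Bundle Algorithm)}\label{alg:elba}
\begin{algorithmic}[1]
\Require a type $p$ (by default $p=1$), a nominal method and its starting point
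\For{$j=1,2,\dots$}
  \State advance the nominal method by $2^j$ queries; let $z^j$ be its best
    point so far
  \For{$m=1,\dots,j$}
    \State\label{step:probe} run $\Probe(z^j,\,1/j,\,2^{-m^3},\,0)$
    \State\label{step:chain} run $\Chain(z^j,\,1/j,\,1/m)$
    \Statex\hspace{3em}(each run is abandoned upon failure or after
      $\lfloor2^j/m^2\rfloor$ queries)
  \EndFor
\EndFor
\Ensure at any time, the queried point with the least value of $f$
\end{algorithmic}
\end{algorithm}

Round $j$ uses at most $(1+\pi^2/3)2^j$ queries, so the first $j$ rounds use at
most $9\cdot2^j$. If $j$ is the last round completed within $N$ queries, then
\begin{equation}\label{eq:rounds}
  2^j\le N\le18\cdot2^j.
\end{equation}

\begin{thm}[superlinear convergence in oracle calls]\label{thm:elba}
Let Assumption~\ref{ass:basic} hold, and let $f$ satisfy an Euler relation of
type $p$ at $\bar x$. Suppose that $z^j\to\bar x$ and that
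$\dist(z^j,\X)\le1/j$ for all large $j$. Then the following hold for \Elba:
\begin{enumerate}
\item\label{elba:super} if $\bar x$ is isolated, then $e_N^{1/N}\to0$;
\item\label{elba:loglog} if the relation is $\beta$-H\"older, then, whether or
  not $\bar x$ is isolated, for all small $\varepsilon$ we have
  $e_N\le\varepsilon$ once $N\ge CD\beta^{-4}\log\log(1/\varepsilon)$, where $C$
  is an absolute constant.
\end{enumerate}
\end{thm}
\begin{proof}
\ref{elba:super} Fix $m$ so large that $\eta=2^{-m^3}\le\eta_0$. For large $j$,
Lemma~\ref{lem:local} applies with $z=z^j$, $r=1/j$ and $x_\star=\bar x$. By
\ref{ass:EB}, the error in that lemma is at most
$\omega(3/j)(1+1/\gamma)(f(x)-f_\star)$. Hence \eqref{eq:valid} holds with
$\tau=0$ for all large $j$.

Consider the run at step~\ref{step:probe} of such a round, and let
$K=\lfloor2^j/m^2\rfloor$. By Theorem~\ref{thm:probe}, it either returns a point
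with $f\le f_\star$ or queries a point with
$f-f_\star\le\eta^{K/(2D)-2}$. In view of \eqref{eq:rounds}, for all large $N$
\[
  \log_2e_N\le-m^3\Bigl(\frac1{2D}\Bigl(\frac N{18m^2}-1\Bigr)-2\Bigr).
\]
Thus $\limsup_Ne_N^{1/N}\le2^{-m/(36D)}$, and $m$ can be taken arbitrarily
large.

\ref{elba:loglog} Let $m=\lfloor4/\beta\rfloor+1$, so that $1/m<\beta/4$ and
$m\le5/\beta$. For large $j$, Theorem~\ref{thm:chain} applies to the run at
step~\ref{step:chain} with this $m$. Let $j$ be the least integer with
$2^j\ge17Dm^4\log\log(1/\varepsilon)$; it is large when $\varepsilon$ is small.
The budget $\lfloor2^j/m^2\rfloor$ then covers the bound in
Theorem~\ref{thm:chain}\ref{chain:total}. Accuracy $\varepsilon$ is therefore
reached within $9\cdot2^j\le306Dm^4\log\log(1/\varepsilon)$ queries.
\end{proof}

The nominal method is only asked to converge at a logarithmic rate in its own
number of queries. For convex $f$ we may take the subgradient method
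\begin{equation}\label{eq:subgradient}
  y_{i+1}=y_i-\frac1{\sqrt{i+1}}\,\frac{g(y_i)}{\|g(y_i)\|}
  \qquad(y_{i+1}=y_i\text{ if }g(y_i)=0).
\end{equation}
If $f$ is finite and convex and has a minimizer, then
$\min_{i\le k}f(y_i)-\min f=O(\log k/\sqrt k)$ \cite[Thm.~3.2.2]{Nesterov04}.
We can now answer the question raised in the introduction.

\begin{cor}[convex functions]\label{cor:convex}
Let $f\colon\R^n\to\R$ be convex with a minimizer $\bar x$, and run \Elba\ with
the nominal method \eqref{eq:subgradient} from any starting point. Then
$e_N=O(\log N/\sqrt N)$. Moreover:
\begin{enumerate}
\item\label{convex:ps} Let $p=1$. Suppose that $f$ is $\C^2$-partly smooth at
  $\bar x$, that $0$ is in the relative interior of $\partial f(\bar x)$, and
  that $f(x)-f_\star\ge\gamma\|x-\bar x\|^2$ near $\bar x$ for some $\gamma>0$.
  Then $e_N^{1/N}\to0$, and the best of the first $N$ queries converges
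  $R$-superlinearly to $\bar x$.
\item Let $p=1$ and $f=f_0-\ip v\cdot$, with $f_0$ semialgebraic and $v$ as in
  Proposition~\ref{prop:generic}. Then accuracy $\varepsilon$ is reached within
  $O(n^2\beta^{-4}\log\log(1/\varepsilon))$ queries, with $\beta$ as in that
  proposition.
\item Let $f$ and the type $p$ be as in Proposition~\ref{prop:degenerate}, and
  let \ref{ass:EB} hold. Then $e_N^{1/N}\to0$. For $\C^3$ data,
  $O(D\log\log(1/\varepsilon))$ queries suffice.
\end{enumerate}
\end{cor}
\begin{proof}
We have $f(z^j)-f_\star=O(j2^{-j/2})$, and the first claim follows from
\eqref{eq:rounds}. In each of the three cases $\bar x$ is the unique minimizer
and $f$ grows quadratically around it. By convexity $f$ is level bounded, so
$z^j\to\bar x$ and $\|z^j-\bar x\|^2=O(j2^{-j/2})$. The Euler relations are
provided by Theorem~\ref{thm:euler} and
Propositions~\ref{prop:convex}--\ref{prop:degenerate}, and
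Theorem~\ref{thm:elba} applies. For large $N$, the best of the first $N$ queries
is within $\sqrt{e_N/\gamma}$ of $\bar x$.
\end{proof}

\subsection{Optimality of the rates}
We conclude by showing that some structural assumption is needed, and that
neither rate in Theorem~\ref{thm:elba} can be improved. The proof uses the
classical technique of resisting oracles \cite{NY83}. Note that a strongly
convex $\C^2$ function satisfies Corollary~\ref{cor:convex}\ref{convex:ps} with
$M=\R^n$. If it is $\C^3$, it satisfies a $1$-H\"older Euler relation by
Theorem~\ref{thm:euler}.

\begin{thm}[lower bounds]\label{thm:lower}
There is $\mu\in(0,1)$ such that the following hold for every deterministic
black-box method in dimension $n=1$:
\begin{enumerate}
\item for some strongly convex $f$, $e_N\ge\mu^{2N}/9$ for all $N$;
\item given any positive sequence with $\varepsilon_N^{1/N}\to0$, there is a
  strongly convex $f\in\C^2$ with $e_N\ge\varepsilon_N$ for all large $N$;
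\item for some strongly convex $f\in\C^3$, $e_N\ge\mu^{3^N}/9$ for all $N$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\chi$ be a smooth function supported in $[-1,1]$, equal to $1$ on
$[-\frac12,\frac12]$, and with zero integral. Let
$\mu=\min\{\frac14,\ 1/(2\max|\chi'|)\}$. Given numbers $\mu_k\in(0,\mu]$, set
$\delta_0=1$ and $\delta_{k+1}=\mu_k\delta_k$.

We construct functions $f_k$ and intervals $I_k=[a_k-\delta_k,a_k+\delta_k]$
such that $f_k'(x)=x-a_k$ on $I_k$, and the first $k$ queries of the method on
$f_k$ avoid the interior of $I_k$. Start with $f_0(x)=x^2/2$ and $a_0=0$. Given
$f_k$, choose $s_k=\pm1$ such that query number $k+1$ on $f_k$ is at distance at
least $\delta_{k+1}$ from $a_{k+1}=a_k+s_k\delta_{k+1}$, and let
\[
  f_{k+1}(x)=f_k(x)-s_k\delta_{k+1}\int_{-\infty}^x
  \chi\Bigl(\frac{t-a_k}{\delta_k}\Bigr)\,dt.
\]
Values and derivatives are unchanged outside the interior of $I_k$, so the first
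$k+1$ queries are unchanged. The interval $I_{k+1}$ lies in the middle half of
$I_k$, where $f_{k+1}'(x)=x-a_{k+1}$. This completes the induction.

The functions $f_k$ converge in $\C^1$ to some $f$, and $a_k\to\bar x$ with
$f'(\bar x)=0$ and $|\bar x-a_k|\le\delta_k/3$. Away from $\bar x$ we have
$f''(x)=1-\sum_ks_k\mu_k\chi'((x-a_k)/\delta_k)$, and at most one term is
nonzero at each point. Hence $\frac12\le f''\le\frac32$ there, and $f$ is
strongly convex. The first $N$ queries on $f$ are those on $f_N$, and they are
at distance at least $\frac23\delta_N$ from $\bar x$. Therefore
$e_N\ge\delta_N^2/9$.

For (i), take $\mu_k=\mu$. For (ii), take $\mu_k=\min\{\mu,b_{k+1}\}$ with
$b_N=\sup_{i\ge N}(9\varepsilon_i)^{1/(2i)}$. Then $\mu_k$ decreases to $0$, so
$f\in\C^2$, and $\delta_N^2\ge b_N^{2N}\ge9\varepsilon_N$ for large $N$. For
(iii), take $\mu_k=\mu\delta_k^2$. The $k$th term of $f'''$ is then
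$O(\delta_k)$, so $f\in\C^3$, and $\delta_N^2=\mu^{3^N-1}$.
\end{proof}

\section{Final remarks}\label{sec:final}

We have shown that values and arbitrary subgradients suffice for superlinear
convergence on partly smooth convex functions, with every oracle call counted,
and that $O(n^2\log\log(1/\varepsilon))$ calls suffice under H\"older
regularity, even at nonisolated minima. The results concern oracle complexity in
exact arithmetic. The rates are asymptotic and of $R$-type, the guarantee for
nonconvex functions is local or conditional on the nominal method, and for types
$p\ge2$ the subproblems are nonconvex. No numerical claim is made.

Three questions remain: (1) whether the factor $n^2$ can be lowered to $n$, as
it can for sharp problems with known optimal value \cite{CD24}; (2) whether the
degenerate cases of Proposition~\ref{prop:degenerate} can be handled with convex
subproblems; and (3) whether the fixed schedule of Algorithm~\ref{alg:elba} can
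be replaced by an acceptance test on the envelope, as in the linesearch of
\cite{ATP21}.

\begin{thebibliography}{99}

\bibitem{ATP21} M.~Ahookhosh, A.~Themelis, and P.~Patrinos. A Bregman
forward-backward linesearch algorithm for nonconvex composite optimization:
superlinear convergence to nonisolated local minima. \emph{SIAM J. Optim.},
31(1):653--685, 2021.

\bibitem{AC17} D.~Az\'e and J.-N. Corvellec. Nonlinear error bounds via a change
of function. \emph{J. Optim. Theory Appl.}, 172(1):9--32, 2017.

\bibitem{BIM23} G.~Bareilles, F.~Iutzeler, and J.~Malick. Harnessing structure
in composite nonsmooth minimization. \emph{SIAM J. Optim.}, 33(3), 2023.

\bibitem{BCR98} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic
Geometry}. Springer, 1998.

\bibitem{BDLS07} J.~Bolte, A.~Daniilidis, A.~Lewis, and M.~Shiota. Clarke
subgradients of stratifiable functions. \emph{SIAM J. Optim.}, 18(2):556--572,
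2007.

\bibitem{CD24} V.~Charisopoulos and D.~Davis. A superlinearly convergent
subgradient method for sharp semismooth problems. \emph{Math. Oper. Res.},
49(3), 2024.

\bibitem{DDJ26} D.~Davis, D.~Drusvyatskiy, and L.~Jiang. Active manifolds,
stratifications, and convergence to local minima in nonsmooth optimization.
\emph{Found. Comput. Math.}, 2026.

\bibitem{DJ25} D.~Davis and L.~Jiang. A local nearly linearly convergent
first-order method for nonsmooth functions with quadratic growth. \emph{Found.
Comput. Math.}, 25, 2025.

\bibitem{DIL16} D.~Drusvyatskiy, A.~D. Ioffe, and A.~S. Lewis. Generic
minimizing behavior in semialgebraic optimization. \emph{SIAM J. Optim.},
26(1):513--534, 2016.

\bibitem{FQ96} M.~Fukushima and L.~Qi. A globally and superlinearly convergent
algorithm for nonsmooth convex minimization. \emph{SIAM J. Optim.},
6(4):1106--1120, 1996.

\bibitem{GU26} B.~Gebken and M.~Ulbrich. Superlinear convergence in nonsmooth
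optimization via higher-order cutting-plane models. Preprint, 2026.

\bibitem{HL23} X.~Y. Han and A.~S. Lewis. Survey descent: a multipoint
generalization of gradient descent for nonsmooth optimization. \emph{SIAM J.
Optim.}, 33(1):36--62, 2023.

\bibitem{JO72} D.~H. Jacobson and W.~Oksman. An algorithm that minimizes
homogeneous functions of $N$ variables in $N+2$ iterations and rapidly minimizes
general functions. \emph{J. Math. Anal. Appl.}, 38:535--552, 1972.

\bibitem{Kelley60} J.~E. Kelley. The cutting-plane method for solving convex
programs. \emph{J. Soc. Indust. Appl. Math.}, 8(4):703--712, 1960.

\bibitem{LM82} C.~Lemar\'echal and R.~Mifflin. Global and superlinear
convergence of an algorithm for one-dimensional minimization of convex
functions. \emph{Math. Program.}, 24:241--256, 1982.

\bibitem{LOS00} C.~Lemar\'echal, F.~Oustry, and C.~Sagastiz\'abal. The
$\mathcal U$-Lagrangian of a convex function. \emph{Trans. Amer. Math. Soc.},
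352(2):711--729, 2000.

\bibitem{Lewis02} A.~S. Lewis. Active sets, nonsmoothness, and sensitivity.
\emph{SIAM J. Optim.}, 13(3):702--725, 2002.

\bibitem{LO13} A.~S. Lewis and M.~L. Overton. Nonsmooth optimization via
quasi-Newton methods. \emph{Math. Program.}, 141:135--163, 2013.

\bibitem{LW19} A.~S. Lewis and C.~Wylie. A simple Newton method for local
nonsmooth optimization. arXiv:1907.11742, 2019.

\bibitem{Loi98} T.~L. Loi. Verdier and strict Thom stratifications in o-minimal
structures. \emph{Illinois J. Math.}, 42(2):347--356, 1998.

\bibitem{MS05} R.~Mifflin and C.~Sagastiz\'abal. A $\mathcal{VU}$-algorithm for
convex minimization. \emph{Math. Program.}, 104:583--608, 2005.

\bibitem{MS12} R.~Mifflin and C.~Sagastiz\'abal. A science fiction story in
nonsmooth optimization originating at IIASA. \emph{Doc. Math.}, Extra Volume
ISMP:291--300, 2012.

\bibitem{NY83} A.~S. Nemirovsky and D.~B. Yudin. \emph{Problem Complexity and
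Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{Nesterov04} Y.~Nesterov. \emph{Introductory Lectures on Convex
Optimization}. Kluwer, 2004.

\bibitem{Oustry00} F.~Oustry. A second-order bundle method to minimize the
maximum eigenvalue function. \emph{Math. Program.}, 89:1--33, 2000.

\bibitem{RVR13} D.~Russo and B.~Van~Roy. Eluder dimension and the sample
complexity of optimistic exploration. In \emph{Advances in Neural Information
Processing Systems}, 2013.

\bibitem{Shapiro03} A.~Shapiro. On a class of nonsmooth composite functions.
\emph{Math. Oper. Res.}, 28(4):677--692, 2003.

\bibitem{Xie26} Y.~Xie. BFGS on convex nonsmooth functions: convergence and
failure. arXiv:2611.39599, 2026.

\end{thebibliography}

\end{document}
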